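# Conformal prediction with localization: a short proof of coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized conformal prediction, introduced by Guan, bounds the test score by a locally weighted quantile whose level is tuned on the data. We give a short, self-contained proof of its finite sample coverage theorem, including data-dependent scores and covariate shift. The proof treats all acceptable levels at once, so it never examines how the level was selected. It consists of one pointwise inequality, one expectation and the monotonicity of quantiles. It uses neither local ranks nor the validity of ordinary conformal prediction. It also shows that one of the two inequalities in Guan's practical criterion can be deleted.

## 1 Introduction

Consider i.i.d. pairs $Z_i=(X_i,Y_i)\in\mathbb R^p\times\mathbb R$, $i=1,\ldots,n+1$, with unknown law $\mathcal P$. We observe everything except $Y_{n+1}$. For a target $\alpha\in[0,1]$, we want a set $\widehat C(X_{n+1})$ with

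$$
\mathbb P\{Y_{n+1}\in\widehat C(X_{n+1})\}\ge\alpha\qquad\text{for every }\mathcal P. \tag{1}
$$

Conformal prediction [1] achieves (1) by comparing the score of a candidate response with a quantile of the training scores. Guan [2] localizes this quantile by giving more weight to samples near $X_{n+1}$. The local quantile at level $\alpha$ can undercover, so the level is replaced by a value $\tilde\alpha$ that passes a check on the data. The main result of [2], its Theorem 3.2, gives a check that guarantees (1) and does not involve the unknown response.

The difficulty is that $\tilde\alpha$ is random and treats the test sample differently from the others. We avoid this difficulty by proving more: with probability at least $\alpha$, the test score is covered at *every* level that passes the check. No selection rule appears in that statement, and it follows because a finite nested family of sets contains its own intersection.

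Section 2 reviews the earlier proofs. Section 3 states the result for a fixed score function, and Section 4 extends it to data-dependent scores, covariate shift and exact coverage. Section 5 compares the arguments. The proofs are in Appendix A and rely on no cited result.

## 2 Related work

The proof in [2] uses three lemmas. Lemma B.1 moves an atom of a weighted distribution to infinity. Lemma B.2 computes coverage conditionally on the unordered sample, for a level that is symmetric in the data. Lemma B.3 finds the worst test response through a two-case analysis, which produces the two inequalities of the check. The selection rule is then rerun with each sample in the test role, and the minimum of the $n+1$ resulting levels supplies the symmetry required by Lemma B.2.

Guan's later paper [3] works with the smallest acceptable level in a finite set of partial sums of weights. Its Lemma 3.2 computes the resulting interval from a single sum over the training samples. That sum is a close precedent for the one-inequality check below.

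The simplest earlier proof that we know comes from Hore and Barber [4, Section 6.3]. They identify the procedure of [3] with full conformal prediction, applied to a new score that is a locally weighted rank. The same route is taken by Angelopoulos, Barber and Bates [5, Proposition 7.9 and Corollary 7.10] and by Min, Peng and Zou [6, Section S1.1]. It concerns the level recomputed for each candidate response, so a further argument is needed to reach Theorem 3.2 of [2].

Our ingredients also have precedents. Gupta, Kuchibhotla and Ramdas [7] formulate conformal prediction through nested sets, which they convert into scores. Comparing a computed threshold with a symmetric one that uses the test sample is the idea of the proof of conformal risk control [8, Theorem 1], and it is already present in [2]. Averaging under an i.i.d. law with a likelihood ratio as weight underlies Harrison's importance sampling p-values [9]. This device is also known to prove the weighted conformal theorem of Tibshirani et al. [10]; see [11, Theorem 3.1]. Our contribution is the simultaneous formulation and the short proof that it allows.

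## 3 Simultaneous coverage with fixed score function $V(\cdot)$

Fix a score $V:\mathbb R^p\times\mathbb R\to[0,\infty)$ and write $V_i=V(Z_i)$. Let $X$ be the unordered collection of all $n+1$ features. A localizer is a function $H(x,x',X)\in[0,1]$ with $H(x,x,X)=1$. All functions and selection rules are assumed measurable. Put

$$
p_{ij}=\frac{H(X_i,X_j,X)}{\sum_{k=1}^{n+1}H(X_i,X_k,X)},\qquad 
\hat{\mathcal F}_i=\sum_{j=1}^{n+1}p_{ij}\delta_{V_j}.
$$

For a level $a\in[0,1]$, let $Q(a;\mathcal F)=\inf\{t\in\mathbb R:\mathcal F([-\infty,t])\ge a\}$, with $\inf\emptyset=\infty$. The local quantile at sample $i$, with the test score replaced by $v\in[-\infty,\infty]$, is

$$
q_i(a,v)=Q\Big(a;\ \sum_{j=1}^{n}p_{ij}\delta_{V_j}+p_{i,n+1}\delta_v\Big).
$$

Thus $q_i(a,V_{n+1})=Q(a;\hat{\mathcal F}_i)$. The method reports the threshold $\bar v(a)=q_{n+1}(a,\infty)$. Raising $a$ or $v$ can only shrink the set of $t$ in the infimum, so

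$$
q_i(a,v)\text{ is non-decreasing in }a\text{ and in }v. \tag{2}
$$

The samples covered by their own local quantiles form the set

$$
A(a)=\{i\le n+1: V_i\le q_i(a,V_{n+1})\}.
$$

We have $A(0)=\emptyset$, and $A(1)=\{1,\ldots,n+1\}$ because $p_{ii}>0$. Guan's conditions on a level $a$ are

$$
|A(a)|\ge\alpha(n+1), \tag{G1}
$$

$$
\sum_{i=1}^{n}\mathbf 1\{V_i\le q_i(a,\bar v(a))\}\ge\alpha(n+1), \tag{G2a}
$$

$$
1+\sum_{i=1}^{n}\mathbf 1\{V_i\le q_i(a,0)\}\ge\alpha(n+1). \tag{G2b}
$$

Only (G1) involves $Y_{n+1}$. Theorem 3.2 of [2] asserts that $\mathbb P\{V_{n+1}\le\bar v(\tilde\alpha)\}\ge\alpha$ when $\tilde\alpha$ is chosen so that either $\bar v(\tilde\alpha)=\infty$ or both (G2a) and (G2b) hold. We prove the following stronger statement.

**Theorem 3.1.** *Let $Z_1,\ldots,Z_{n+1}$ be i.i.d. With probability at least $\alpha$, the following hold for all $a\in[0,1]$ simultaneously.*

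*(a) If $a$ satisfies (G1), then $V_{n+1}\le Q(a;\hat{\mathcal F}_{n+1})\le\bar v(a)$.*

*(b) If $a$ satisfies (G2a), or if $\bar v(a)=\infty$, then $V_{n+1}\le\bar v(a)$.*

The event in the theorem covers all levels, so we may substitute a random one.

**Corollary 3.2.** *Let $\tilde\alpha$ be any random level for which, almost surely, at least one of (G1), (G2a) and $\bar v(\tilde\alpha)=\infty$ holds. Then $\mathbb P\{V_{n+1}\le\bar v(\tilde\alpha)\}\ge\alpha$. Equivalently,*

$$
\widehat C(X_{n+1})=\{y:V(X_{n+1},y)\le\bar v(\tilde\alpha)\}
$$

*satisfies (1), where a level that depends on the test response is evaluated at $y$.*

These statements contain Corollary 3.1, Theorem 3.2 and Corollary 3.3 of [2]. Ties are allowed, and the level may depend on the order of the data or on outside randomness.

Condition (G2b) is not needed. Algorithm 1 of [2] takes the first level on a grid that passes the check, so deleting (G2b) never enlarges its output. It can make the output smaller.

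**Example 3.3.** Take $n=3$, $\alpha=1/2$ and $H(x,x',X)=\mathbf 1\{\|x-x'\|_2\le1\}$. Let $X_1,X_2,X_3$ be the standard basis of $\mathbb R^3$, let $X_4=0$, and let $V_i=i$ for $i\le3$. On the grid $a=\frac14,\frac12,\frac34,1$, the thresholds are $\bar v(a)=1,2,3,\infty$.

For $i\le3$, the quantile $q_i(a,v)$ equals $\min(V_i,v)$ when $0<a\le\frac12$ and $\max(V_i,v)$ when $a>\frac12$. Hence (G2a) first holds at $a=\frac12$, and (G2b) first holds at $a=\frac34$. Deleting (G2b) lowers the reported threshold from $3$ to $2$.

## 4 Extensions

### 4.1 Data-dependent score function and covariate shift

We now take the most general setting of [2]. The scores may be $V_i=V(Z_i,Z)$, where $Z$ is the unordered collection of all $n+1$ samples. The samples are independent, with

$$
Z_1,\ldots,Z_n\sim\mathcal P=P_X\times P_{Y|X},\qquad Z_{n+1}\sim\tilde P_X\times P_{Y|X},\qquad \tilde P_X\ll P_X .
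$$

Write $w=d\tilde P_X/dP_X$, $w_i=w(X_i)$ and $W=\sum_{i=1}^{n+1}w_i$. Note that $W\ge w_{n+1}>0$ almost surely. The two conditions become

$$
\sum_{i\in A(a)}w_i\ge\alpha W, \tag{G1w}
$$

$$
\sum_{i=1}^{n}w_i\,\mathbf 1\{V_i\le q_i(a,\bar v(a))\}\ge\alpha W. \tag{G2aw}
$$

**Theorem 4.1.** *In this setting, the conclusion of Theorem 3.1 holds with (G1w) and (G2aw) in place of (G1) and (G2a).*

Theorem 3.1 is the case of a fixed score and $w\equiv1$. Substituting a random level, as in Corollary 3.2, gives Theorems 5.2, A.4 and A.7 of [2].

### 4.2 Exact coverage

The same argument gives the randomized statements of [2], namely its Corollary 3.5 and Theorems 5.5 and A.6. Let $\alpha\in(0,1)$. The function $c(a)=\sum_{i\in A(a)}w_i/W$ takes finitely many values, including $0$ and $1$. Let $\alpha_1$ be its smallest value that is at least $\alpha$, and let $\alpha_2$ be its largest value below $\alpha$.

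**Proposition 4.2.** *In the setting of Theorem 4.1, choose any levels $a_1,a_2$ with $c(a_k)=\alpha_k$. Given the data and these levels, set $\tilde\alpha=a_1$ with probability $\theta=(\alpha-\alpha_2)/(\alpha_1-\alpha_2)$, and $\tilde\alpha=a_2$ otherwise. Then $\mathbb P\{V_{n+1}\le\bar v(\tilde\alpha)\}=\alpha$.*

## 5 Discussion

The proof of Theorem 4.1 uses none of the three lemmas of [2]. It has no conditional law given the unordered sample, no search for the worst response and no rerunning of the selection rule.

Written out in full, the rank route of [4, 5] has four parts:

1. Introduce $R_i=\sum_jp_{ij}\mathbf 1\{V_j<V_i\}$ and show that $V_i\le Q(a;\hat{\mathcal F}_i)$ exactly when $R_i<a$.
2. Identify the tuned rule with a comparison of $R_{n+1}$ against an empirical quantile of the $R_i$.
3. Show that at least a fraction $\alpha$ of the samples pass this comparison.
4. Average by symmetry.

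The last two parts make up the validity theorem for conformal prediction, or its weighted version under covariate shift. We keep the fourth part and replace the first three by taking the smallest of finitely many nested sets. This set is the one that the rank rule accepts, but the proof never has to identify it.

For (G1) with i.i.d. data, the rank proof is already short and the saving is modest. The saving is larger for the main theorem of [2], because the same event also handles asymmetric selection rules, the response-free check and infinite thresholds.

It matters that we intersect sets instead of minimizing levels. Quantiles are left-continuous in the level, and the infimum of the levels satisfying (G1) generally fails (G1). An argument through a smallest level therefore needs a special grid, as in [3], or a right-continuity assumption, as in [8]. A smallest set always exists.

All the guarantees here are marginal. We do not treat the separate local and asymptotic statements in Theorem 5.1 of [2].

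## Appendix A: Proofs

All quantiles used here are left-continuous step functions of $a$. Quantifiers over levels may therefore be restricted to the rationals, and the events below are measurable.

### A.1 Proof of Theorems 3.1 and 4.1

It suffices to prove Theorem 4.1. Define

$$
K=\bigcap\{A(a): a\text{ satisfies (G1w)}\}.
$$

The family is nonempty, since $a=1$ qualifies. By (2), its members are nested subsets of a finite set, so $K$ is one of them. Hence, for every data set,

$$
\sum_{i=1}^{n+1}w_i\mathbf 1\{i\in K\}\ \ge\ \alpha\sum_{i=1}^{n+1}w_i. \tag{3}
$$

Let $\mathbb E_0$ denote expectation under the i.i.d. law $\mathcal P^{n+1}$. The true law of the data has density $w_{n+1}$ with respect to it. Since $V$ and $H$ ignore the order of the sample, permuting the samples permutes the triples $(w_i,V_i,\hat{\mathcal F}_i)$, and so relabels $K$ in the same way. Therefore, for every $i$,

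$$
\mathbb E_0[w_i\mathbf 1\{i\in K\}]=\mathbb E_0[w_{n+1}\mathbf 1\{n+1\in K\}]=\mathbb P\{n+1\in K\},\qquad \mathbb E_0[w_i]=1 .
$$

Applying $\mathbb E_0$ to (3) gives $\mathbb P\{n+1\in K\}\ge\alpha$. We check (a) and (b) on this event.

(a) If $a$ satisfies (G1w), then $n+1\in K\subseteq A(a)$. By (2),

$$
V_{n+1}\le q_{n+1}(a,V_{n+1})\le q_{n+1}(a,\infty)=\bar v(a).
$$

(b) Suppose that $a$ is as in (b) but $V_{n+1}>\bar v(a)$. Then $\bar v(a)\neq\infty$, so (G2aw) holds. By (2), $q_i(a,\bar v(a))\le q_i(a,V_{n+1})$, so every index counted in (G2aw) lies in $A(a)$. Thus (G1w) holds, and (a) gives $V_{n+1}\le\bar v(a)$, a contradiction. $\qquad\blacksquare$

### A.2 Proof of Proposition 4.2

Put

$$
f_i=w_i\big[\theta\,\mathbf 1\{i\in A(a_1)\}+(1-\theta)\,\mathbf 1\{i\in A(a_2)\}\big],
$$

with $f_i=0$ when $W=0$. Nested sets of equal weight differ only in indices of weight zero, so $f_i$ does not depend on the choice of $a_1$ and $a_2$. Permuting the samples therefore permutes the $f_i$. Moreover,

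$$
\sum_{i=1}^{n+1}f_i=\big(\theta\alpha_1+(1-\theta)\alpha_2\big)W=\alpha W.
$$

Applying $\mathbb E_0$ as before yields

$$
\alpha=\mathbb E_0[f_{n+1}]=\mathbb P\{V_{n+1}\le Q(\tilde\alpha;\hat{\mathcal F}_{n+1})\}.
$$

Finally, $Q(a;\mathcal F)<V_{n+1}$ holds exactly when $\mathcal F([-\infty,t])\ge a$ for some real $t<V_{n+1}$. Moving the test atom from $V_{n+1}$ to $\infty$ changes none of these masses. The event in the last display is thus $\{V_{n+1}\le\bar v(\tilde\alpha)\}$. $\qquad\blacksquare$

## References

Result numbers refer to the arXiv versions. For [2], we use the version that treats covariate shift in its Appendix A.

[1] V. Vovk, A. Gammerman and G. Shafer. *Algorithmic Learning in a Random World*. Springer, 2005.

[2] L. Guan. Conformal prediction with localization. arXiv:1908.08558, 2019.

[3] L. Guan. Localized conformal prediction: a generalized inference framework for conformal prediction. *Biometrika*, 2023. arXiv:2106.08460.

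[4] R. Hore and R. F. Barber. Conformal prediction with local weights: randomization enables robust guarantees. arXiv:2310.07850, 2023.

[5] A. N. Angelopoulos, R. F. Barber and S. Bates. *Theoretical Foundations of Conformal Prediction*. arXiv:2411.11824, 2024.

[6] Y. Min, L. Peng and C. Zou. A unified theory of conditional coverage in conformal prediction with applications. arXiv:2605.11602, 2026.

[7] C. Gupta, A. K. Kuchibhotla and A. Ramdas. Nested conformal prediction and quantile out-of-bag ensemble methods. arXiv:1910.10562, 2019.

[8] A. N. Angelopoulos, S. Bates, A. Fisch, L. Lei and T. Schuster. Conformal risk control. arXiv:2208.02814, 2022.

[9] M. T. Harrison. Conservative hypothesis tests and confidence intervals using importance sampling. *Biometrika*, 2012. arXiv:1004.2910.

[10] R. J. Tibshirani, R. F. Barber, E. J. Candès and A. Ramdas. Conformal prediction under covariate shift. *NeurIPS*, 2019. arXiv:1904.06019.

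[11] M. Pournaderi. Sketched calibration for conformal prediction under covariate shift. arXiv:2610.09208, 2026.
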